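\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\prt}{\partial}
\newcommand{\J}[1]{\left[#1\right]}
\newcommand{\Tm}{{\cal T}_-}
\newcommand{\Tp}{{\cal T}_+}
\newcommand{\sD}{{\sf D}}
\newcommand{\hp}{\hat\varphi}
\newcommand{\om}{\langle\omega\rangle}

\begin{document}

\title{Explicit jump conditions for time-domain metric reconstruction in Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the time-domain self-force method of Barack and Giudice, a particle enters through the jumps of a Hertz potential across the sphere at its orbital radius. Explicit time-domain jumps have been available only in Schwarzschild spacetime. We obtain them in Kerr spacetime, for any spin $0\le a\le M$ and for generic bound, scattering, plunging or accelerated motion, provided the sphere sweeps out a timelike surface. The jumps are the value and slope of a cubic polynomial in $r$. Its coefficients obey a $4\times4$ system with an orbit-independent operator and a closed-form source. The determinant is the Teukolsky--Starobinsky constant, which we prove has no zeros in the strip $|{\rm Im}\,\omega|\le0.43/M$, for any spin and multipole. Consequently there is exactly one solution of moderate growth, and it depends exponentially weakly on remote parts of the orbit. We also prove that the jump equations have homogeneous solutions with arbitrarily large growth rates, for every spin and azimuthal number, so that integrating them from initial data is unstable.
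\end{abstract}

\maketitle

\section{Introduction}

The motion of a small mass around a Kerr black hole is corrected by the gravitational self-force, whose calculation requires the metric perturbation near the particle. An economical route to that perturbation is to reconstruct it from a Hertz potential satisfying the Teukolsky equation \cite{Chrz,KC,Wald78}. One reconstructs separately inside and outside the sphere through the particle \cite{Keidl} and adds mass and angular-momentum perturbations \cite{Merlin}. The resulting ``no-string'' metric gives the force through a mode-sum formula \cite{PMB}.

There are two ways to compute the potential. In the frequency domain one first finds the modes of a Weyl scalar and then inverts a Teukolsky--Starobinsky (TS) identity \cite{Ori}. This has delivered the self-force on generic bound Kerr orbits \cite{vdM}, as has a more recent Lorenz-gauge reconstruction \cite{CDW}. Unbound and evolving orbits are better suited to the time domain. There, Barack and Giudice (BG) \cite{BG} proposed to evolve the potential directly, subject to jump conditions on the sphere.

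The difficulty is to find the jumps. BG outlined a derivation of coupled fourth-order ordinary differential equations (ODEs) for them, whose coefficients depend on the orbit and which mix different multipoles in Kerr. They displayed and solved these equations for circular Schwarzschild orbits. For evolving orbits they suggested integrating the ODEs from initial data, and left the stability of doing so as an open question. Long and Barack \cite{LB} later solved the jump problem for all Schwarzschild geodesics, and a hyperboloidal evolution code now exists for that background \cite{VBLM}. The solution of Ref.~\cite{LB} uses an angular inversion formula that is diagonal in the multipoles only when $a=0$. We know of no corresponding solution in Kerr.

The purpose of this paper is to supply one. We obtain three results.
\begin{enumerate}
\item The jump problem is equivalent to the system (\ref{system}) below. Its operator has constant coefficients in retarded time. The orbit enters only through the source (\ref{eta}), which is given in closed form.
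\item The inverse of this operator has no poles in an explicit strip around the real frequency axis, uniformly in the spin and the multipole numbers. This gives existence and uniqueness of the jumps with no periodicity assumption and no expansion in $a$. It also shows that a few $M$ of the orbit, on either side of a given instant, determine the jumps at that instant up to exponentially decaying corrections.
\item Outside the strip there are poles with arbitrarily large imaginary parts. This answers BG's stability question in the negative, for every spin.
\end{enumerate}

Several ingredients come from earlier work. Ori \cite{Ori} observed that the potential found by integrating the inversion relation across the source differs from a vacuum solution by a cubic polynomial along outgoing rays. This ``half-string'' potential and its extended source were developed by Green, Hollands and Zimmerman \cite{GHZ} and in Refs.~\cite{Toomani,Bourg}. Cubic terms fixed by a TS inversion also appear in Refs.~\cite{HT,CHTZ}, where the input is the asymptotic amplitude of an already computed Weyl scalar. Here the only input is the worldline.

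The zeros of the TS constant are the algebraically special frequencies \cite{Wald73,Chandra84}, and their connection with polynomial solutions is well known \cite{CZ}. Their Kerr branches have been traced numerically \cite{CookLu,Chen}, and Casals and Teixeira da Costa proved that none is real \cite{CTdC}. Reference \cite{Compton} inverts the angular TS operator exactly and relates these frequencies to the convergence of a low-frequency expansion. To our knowledge, neither a uniform zero-free strip nor the unboundedness of the growth rates has been proved before for $a\ne0$.

The paper is arranged as follows. Section \ref{Sec:review} reviews the setting. Section \ref{Sec:jumps} derives and solves the jump equations, and ends with a precise summary of the results. Section \ref{Sec:examples} works out special cases and compares them with Refs.~\cite{BG,LB}, and Sec.~\ref{Sec:summary} concludes. Three appendices contain the longer derivations. The work is entirely analytical.

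We set $G=c=1$ and use the signature $({-}{+}{+}{+})$, the Kinnersley tetrad and the sign conventions of BG. In Boyer--Lindquist coordinates $(t,r,\theta,\varphi)$ we write
\[
\Delta=r^2-2Mr+a^2,\qquad x=\cos\theta,\qquad \zeta=r-iax,\qquad \Sigma=\zeta\bar\zeta ,
\]
with $M>0$ and $0\le a\le M$. The particle has mass $\mu$, proper time $\tau$ and four-velocity $U^\alpha$.

\section{No-string reconstruction: a review}\label{Sec:review}

\subsection{The Hertz potential and the interface}

Introduce the outgoing coordinates
\begin{equation}
u=t-r_*,\qquad \hp=\varphi-r^\sharp,\qquad
\frac{dr_*}{dr}=\frac{r^2+a^2}{\Delta},\qquad \frac{dr^\sharp}{dr}=\frac a\Delta .
\end{equation}
From now on $\prt_r$ is taken at fixed $(u,\theta,\hp)$, so that it equals the tetrad vector $l^\alpha\prt_\alpha$, and $\prt_u$ is taken at fixed $(r,\theta,\hp)$.

The particle follows a smooth timelike worldline, not necessarily a geodesic. The interface $\cal S$ is the surface $r=r_{\rm p}(t)$. We assume that $\cal S$ is timelike, which is equivalent to $|dr_*/dt|<1$ along the orbit.\footnote{This is automatic for $a=0$. For $a\neq0$ it can fail only where $E:=-U_t$ obeys $E^2\ge1-2M/r+r^2/a^2$, which for $E<1$ requires $r^3<2Ma^2$. Indeed, off the axis $V=\prt_t-\Sigma\nabla u/(a\sin\theta)^2$ is future timelike, with $-V^2=1-2Mr/\Sigma+\Sigma/(a\sin\theta)^2$, and $U^u\le0$ implies $E\ge-U\cdot V\ge\sqrt{-V^2}$. On the axis $\nabla u$ is null and $U^u>0$. Advanced time is treated in the same way.} Then $U^u>0$. We take $u$ to range over the whole real line along the orbit, write the orbital radius as $R(u)$, and put
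\begin{equation}
\xi:=r-R(u).
\end{equation}
The regions $\pm\xi>0$ are called ${\cal S}^\pm$. The step function $\Theta(\xi)$ is abbreviated $\Theta$, and $\J{F}$ is the jump $F^+-F^-$ across $\cal S$.

Let $\Phi^\pm$ be the Hertz potentials of the ingoing radiation gauge in ${\cal S}^\pm$. We work with their conjugates $X^\pm:=\bar\Phi^\pm$, which have spin weight $2$, like the Weyl scalar $\Psi_0$. They are required to satisfy \cite{Ori,BG}
\begin{equation}\label{Hertz}
\Tm X^\pm=0,\qquad \prt_r^4X^\pm=2\Psi_0^\pm ,
\end{equation}
where $\Tm$ is the conjugated $s=-2$ Teukolsky operator given below.

We expand all fields in the harmonics ${}_2Y_{\ell m}(\theta,\hp)$. Different $m$ decouple, so $m$ is fixed and $\ell\ge\max(2,|m|)$. Fields are distributions on the sphere. As in any 1+1-dimensional scheme, we work with fields whose modes are smooth in $(u,r)$ up to $\cal S$ from each side. The evolution variable of BG is
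\begin{equation}\label{dictionary}
\phi_{\ell m}=(-1)^m\,r\Delta^{-2}e^{-2imr^\sharp}\,\bar X_{\ell,-m}.
\end{equation}

\subsection{The Teukolsky equations in outgoing coordinates}

Define
\begin{equation}
z:=\prt_u,\qquad k:=a^2z+iam,\qquad \lambda_\ell:=(\ell-1)(\ell+2).
\end{equation}
In Teukolsky's master operator \cite{Teuk}, replace the Boyer--Lindquist radial derivative by $\prt_r-(r^2z+k)/\Delta$ and reverse the overall sign. The conjugated $s=-2$ operator and the $s=+2$ operator become
\begin{align}
\Tm&=H-\Lambda,\qquad H:=\Delta\prt_r^2-\left[\Delta'+2(r^2z+k)\right]\prt_r+6rz,\label{Tm}\\
\Tp&=\Delta\prt_r^2+\left[3\Delta'-2(r^2z+k)\right]\prt_r-10rz+4-\Lambda .
\end{align}
They share the angular operator
\begin{equation}\label{Lambda}
\Lambda=\Lambda_0-2iamz+4ia\cos\theta\,z-a^2\sin^2\theta\,z^2,
\end{equation}
where $\Lambda_0$ multiplies the $\ell$ mode by $\lambda_\ell$. The operator $\Lambda$ commutes with $H$ and couples only modes with $|\ell-\ell'|\le2$.

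We will use the operator form of the radial TS identity,
\begin{equation}\label{intertwine}
\prt_r^4\,\Tm=\Tp\,\prt_r^4 .
\end{equation}
To verify it, expand $\prt_r^4H$ by the Leibniz rule. The coefficients of $\prt_r^6$ and $\prt_r^5$ are $\Delta$ and $3\Delta'-2(r^2z+k)$. That of $\prt_r^4$ is $12-8-16rz+6rz$, and that of $\prt_r^3$ is $-24z+24z=0$.

The Weyl scalar satisfies
\begin{equation}\label{sourced}
\Tp\Psi_0=S,
\end{equation}
where the point-particle source $S$, recalled in Appendix \ref{AppA}, is a combination of $\delta(\xi)$, $\delta'(\xi)$ and $\delta''(\xi)$. Since $\cal S$ is not characteristic, $\Psi_0$ is two orders less singular:
\begin{equation}\label{Psiform}
\Psi_0=\Psi_0^+\Theta+\Psi_0^-(1-\Theta)+\Psi^\delta\,\delta(\xi),
\end{equation}
with $\Psi^\delta$ independent of $r$. Conservation of stress-energy is not used below. For an accelerated worldline, Eq.~(\ref{sourced}) is taken as the definition of the problem.

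\section{Jump conditions for generic orbits in Kerr spacetime}\label{Sec:jumps}

Our task is to find the values of $\J{X}$ and $\J{\prt_rX}$ that are compatible with Eqs.~(\ref{Hertz}) and (\ref{sourced}). We first reduce this to an orbit-independent system, then invert the system, and finally examine its homogeneous solutions.

\subsection{Reduction to a cubic polynomial}\label{Sec:reduction}

Define
\begin{equation}\label{etadef}
\eta(u,r,\theta,\hp):=\frac13\int(r-r')^3\,S(u,r',\theta,\hp)\,dr' .
\end{equation}
This is a polynomial of degree at most three in $r$, which we call a cubic. Because $S$ contains no more than two derivatives of $\delta(\xi)$, its fourfold radial integral contains no delta function, and
\begin{equation}\label{fourfold}
\prt_r^4(\eta\,\Theta)=2S .
\end{equation}
We claim that the jump conditions are
\begin{equation}\label{main}
\J{X}=Q\big|_{r=R(u)},\qquad \J{\prt_rX}=\prt_rQ\big|_{r=R(u)},\qquad (\Lambda-H)\,Q=\eta ,
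\end{equation}
where $Q$ is another cubic.

To prove necessity, let $X^\pm$ satisfy (\ref{Hertz}) and put $X=X^+\Theta+X^-(1-\Theta)$. Set
\begin{equation}
Q:=\sum_{n=0}^3\J{\prt_r^nX}\frac{\xi^n}{n!}-\frac13\Psi^\delta\xi^3,\qquad Z:=X-Q\,\Theta .
\end{equation}
The first two relations in (\ref{main}) hold by construction. The field $Z$ and its first two radial derivatives are continuous, and $\J{\prt_r^3Z}=2\Psi^\delta$. Hence $\prt_r^4Z=2\Psi_0$ as distributions, and Eqs.~(\ref{intertwine}) and (\ref{fourfold}) give
\[
\prt_r^4\left(\Tm Z-\eta\,\Theta\right)=0 .
\]
The expression in parentheses is therefore a cubic in $r$. It vanishes in ${\cal S}^-$, so it vanishes everywhere:
\begin{equation}\label{Zeq}
\Tm Z=\eta\,\Theta .
\end{equation}
In ${\cal S}^+$ we have $\Tm Z=-\Tm Q$, which yields the third relation in (\ref{main}).

For sufficiency, let $Q$ be any cubic solving the third relation, and let $X^\pm$ be vacuum solutions with the jumps (\ref{main}). Then $Z=X-Q\Theta$ and $\prt_rZ$ are continuous. Differentiating $\J Z=0$ along $\cal S$ shows that $\prt_uZ$ is continuous too. Thus $\Tm Z$ contains no delta function and (\ref{Zeq}) holds. Applying $\prt_r^4$ shows that $\frac12\prt_r^4Z$ solves the sourced equation (\ref{sourced}). Away from $\cal S$ this solution equals $\frac12\prt_r^4X^\pm$, as (\ref{Hertz}) demands.

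Since $Z$ is in fact $C^2$, the jump in any derivative of $X$ of order at most two is the same derivative of $Q$, evaluated on $\cal S$. These are all the jumps used in the finite-difference scheme of BG.

\subsection{Explicit form of the jump equations}

Equation (\ref{Tm}) gives
\begin{equation}
Hr^n=2(3-n)z\,r^{n+1}+n(n-3)r^n-2n\left[(n-2)M+k\right]r^{n-1}+n(n-1)a^2r^{n-2}.
\end{equation}
The first term vanishes for $n=3$, so $H$ maps cubics to cubics. Writing $Q=\sum_nq_nr^n$ and $\eta=\sum_n\eta_nr^n$, we obtain
\begin{equation}\label{system}
Nq:=
\begin{pmatrix}
\Lambda&2(k-M)&-2a^2&0\\
-6z&\Lambda+2&4k&-6a^2\\
0&-4z&\Lambda+2&6(k+M)\\
0&0&-2z&\Lambda
\end{pmatrix}
\begin{pmatrix}q_0\\q_1\\q_2\\q_3\end{pmatrix}
=\begin{pmatrix}\eta_0\\ \eta_1\\ \eta_2\\ \eta_3\end{pmatrix}.
\end{equation}
The matrix $N$ makes no reference to the orbit.

The source is evaluated in Appendix \ref{AppA}. To state it, define the following functions along the worldline:
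\begin{equation}\label{AB}
A=\frac{U_\alpha l^\alpha}{\sqrt2\,\bar\zeta},\qquad B=U_\alpha m^\alpha,\qquad w=ia\sin\theta,\qquad {\cal N}=\frac{8\pi\mu}{3U^u}.
\end{equation}
From them form three cubics, in which $r$ enters only through $\xi$:
\begin{align}
\alpha_0&=6B^2\xi+6\left(\frac{B^2}{\zeta}+\frac{AB\,a^2\sin2\theta}{\Sigma}\right)\xi^2,\nonumber\\
\alpha_1&=6AB\,\xi^2+\left(\frac{4ABR}{\Sigma}-\frac{2A^2w}{\zeta}\right)\xi^3,\qquad
\alpha_2=A^2\xi^3 .\label{alphas}
\end{align}
Let $L_n:=\prt_\theta+m\csc\theta+n\cot\theta$. Denote by ${\cal Y}_0$, ${\cal Y}_1$ and ${\cal Y}_2$ the values at the particle of ${}_2\bar Y_{\ell m}$, $L_2\,{}_2\bar Y_{\ell m}$ and $L_1L_2\,{}_2\bar Y_{\ell m}$. Then
\begin{equation}\label{eta}
\eta_{\ell m}={\cal N}\left(\alpha_2{\cal Y}_2+\alpha_1{\cal Y}_1+\alpha_0{\cal Y}_0\right)
-\prt_u\!\left\{{\cal N}w\left(2\alpha_2{\cal Y}_1+\alpha_1{\cal Y}_0\right)\right\}
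+\prt_u^2\!\left\{{\cal N}w^2\alpha_2{\cal Y}_0\right\}.
\end{equation}
The $u$ derivatives are at fixed $r$, so they also act on $\xi$.

The entries of $N$ commute, so $N$ has a determinant. Its leading principal minors are
\begin{align*}
d_1&=\Lambda,& d_3&=(\Lambda+2)d_2+16zk\,d_1-48a^2z^2,\\
d_2&=\Lambda(\Lambda+2)+12z(k-M),& d_4&=\Lambda d_3+12z(k+M)d_2-48a^2z^2d_1 .
\end{align*}
This gives
\begin{gather}
C:=\det N=\Lambda^4+4\Lambda^3+c_2\Lambda^2+c_1\Lambda+144z^2(k^2-M^2),\label{C}\\
c_2=4+40zk,\qquad c_1=48zk-96a^2z^2 .\nonumber
\end{gather}
Since $N=\Lambda-H$ on cubics, the Cayley--Hamilton theorem gives its adjugate:
\begin{equation}\label{P}
{\cal P}=H^3+(\Lambda+4)H^2+(\Lambda^2+4\Lambda+c_2)H+\Lambda^3+4\Lambda^2+c_2\Lambda+c_1,
\qquad {\cal P}N=N{\cal P}=C .
\end{equation}
The four unknowns therefore decouple, $CQ={\cal P}\eta$. It remains to invert $C$.

\subsection{A strip free of algebraically special frequencies}\label{Sec:strip}

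Put $z=-i\omega$ with complex $\omega=\omega_R+i\omega_I$, and let $c=a\omega$. Then
\begin{gather}
\Lambda(\omega)=\Lambda_0+c^2\sin^2\theta+4c\cos\theta-2mc,\qquad C(\omega)=D^2(\Lambda)+144M^2\omega^2,\label{Comega}\\
D^2(\lambda)=\lambda^2(\lambda+2)^2+8c(m-c)\lambda(5\lambda+6)+96c^2\lambda+144c^2(m-c)^2 .\label{D2}
\end{gather}
These are the radial and angular TS constants, with the separation constant replaced by the operator $\Lambda$. Let $\Pi$ be the reflection $\theta\to\pi-\theta$, and define
\begin{equation}
{\cal L}_n:=L_n-c\sin\theta,\qquad \sD_c:=\Pi\,{\cal L}_{-1}{\cal L}_0{\cal L}_1{\cal L}_2 .
\end{equation}
The angular TS identity \cite{TP,ChandraBook} states that, for real $c$, a regular eigenfunction of $\Lambda$ with eigenvalue $\lambda$ is an eigenfunction of $\sD_c^2$ with eigenvalue $D^2(\lambda)$. These eigenfunctions are complete, so $\sD_c^2=D^2(\Lambda)$ on smooth spin-weight-2 functions. Both sides are polynomials in $c$, so the equality extends to complex $c$. Hence
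\begin{equation}\label{factor}
C(\omega)=(\sD_c+12iM\omega)(\sD_c-12iM\omega).
\end{equation}

The elementary relation ${\cal L}_n=e^{-cx}L_ne^{cx}$ implies
\begin{equation}\label{conj}
\sD_c=e^{cx}\,\sD_0\,e^{cx}.
\end{equation}
The operator $\sD_0$ is self-adjoint. It is diagonal in the ${}_2Y_{\ell m}$, with real eigenvalues of modulus $\lambda_\ell(\lambda_\ell+2)\ge24$. We draw two lower bounds from (\ref{conj}), with $\|\cdot\|$ the $L^2$ norm on the sphere.

First, $|e^{cx}|\ge e^{-a|\omega_R|}$, so
\begin{equation}\label{bound1}
\|(\sD_c\pm12iM\omega)f\|\ge\left(24e^{-2a|\omega_R|}-12M|\omega|\right)\|f\| .
\end{equation}

Second, multiplication by $e^{ia\omega_Ix}$ is unitary. With $h=e^{ia\omega_Ix}f$, Eq.~(\ref{conj}) gives
\[
\|(\sD_c\pm12iM\omega)f\|=\left\|\left(\sD_{a\omega_R}\pm12iM\omega e^{-2ia\omega_Ix}\right)h\right\| .
\]
The operator $\sD_{a\omega_R}$ is symmetric, so
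\[
{\rm Im}\left\langle h,\left(\sD_{a\omega_R}\pm12iM\omega e^{-2ia\omega_Ix}\right)h\right\rangle
=\pm12M\int\left[\omega_R\cos(2a\omega_Ix)+\omega_I\sin(2a\omega_Ix)\right]|h|^2d\Omega .
\]
If $|\omega_I|\le\kappa$ and $2a\kappa<\pi/2$, the Cauchy--Schwarz inequality now yields
\begin{equation}\label{bound2}
\|(\sD_c\pm12iM\omega)f\|\ge12M\left(|\omega_R|\cos2a\kappa-\kappa\sin2a\kappa\right)\|f\| .
\end{equation}

The coefficient in (\ref{bound2}) is positive, and grows linearly, for $|\omega_R|>\kappa\tan2a\kappa$. In the rest of the strip $|\omega|\le\kappa\sec2a\kappa$. There the coefficient in (\ref{bound1}) is positive provided that $\kappa<\kappa_*$, where $\kappa_*$ is the unique positive root of
\begin{equation}\label{kappa}
M\kappa_*\sec(2a\kappa_*)\,\exp\left[2a\kappa_*\tan(2a\kappa_*)\right]=2,\qquad 2a\kappa_*<\pi/2 .
\end{equation}
The larger of the two coefficients is thus continuous and positive on the closed strip. By (\ref{factor}), for each $\kappa<\kappa_*$ there is a $\delta>0$, independent of $m$, such that
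\begin{equation}\label{Cbound}
\|C(\omega)f\|\ge\delta\,(1+M|\omega|)^2\,\|f\|\qquad\text{for }|{\rm Im}\,\omega|\le\kappa .
\end{equation}
In particular, no algebraically special frequency has $|{\rm Im}\,\omega|<\kappa_*$.

For $a=0$ we find $\kappa_*=2/M$. This is sharp, since the $\ell=2$ special frequencies are $\pm2i/M$. The left side of (\ref{kappa}) increases with both $a$ and $\kappa_*$, and it is less than $1.8$ when $a=M$ and $M\kappa_*$ is replaced by $0.43$. Therefore
\begin{equation}
\kappa_*>0.43/M\qquad\text{for all }0\le a\le M .
\end{equation}

\subsection{Existence, uniqueness and localization in time}\label{Sec:solution}

In estimates we set $M=1$, and write $q_\ell$ and $\eta_\ell$ for the four-component vectors of coefficients of $Q_{\ell m}$ and $\eta_{\ell m}$. We measure the source by
\begin{equation}
E_j(u):=\max_{0\le i\le j}\ \sup_\ell\ \ell^{-j-3}\,|\prt_u^i\eta_\ell(u)| .
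\end{equation}
This is finite. Indeed, $\prt_u^i\eta_\ell$ contains at most $i+2$ covariant derivatives of a harmonic, and these are $O(\ell^{i+5/2})$.

We call the worldline \emph{admissible} if, for some $\kappa_0<\kappa_*$, every $E_j$ is $O(e^{\kappa_0|u|})$. We call a smooth solution $q$ \emph{moderate} if, for some $\kappa_0<\kappa_*$, each of its $u$ derivatives is bounded by $e^{\kappa_0|u|}$ times a polynomial in $\ell$.

The usual orbits are admissible when $U^u$ is bounded away from zero. On a bound geodesic the $E_j$ are bounded, and on an orbit reaching infinity they grow at most as powers of $|u|$. On a geodesic crossing the future horizon, $U^u$ and $A$ are $O(1/\Delta)$, while $d/du$ is $\Delta$ times a smooth multiple of $d/d\tau$, and $d\hp/du$ is smooth. Hence $E_j=O(1/\Delta)$. For $a<M$ this is $O(e^{\kappa_{\rm H}u})$, where the surface gravity obeys $\kappa_{\rm H}\le1/(4M)<\kappa_*$. For $a=M$ it is a power of $u$. The explicit width of the strip is what brings plunges within reach.

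Appendix \ref{AppB} shows that
\begin{equation}
N(\omega)^{-1}=C(\omega)^{-1}{\cal P}(\omega)
\end{equation}
exists and is analytic for $|{\rm Im}\,\omega|<\kappa_*$. It also shows that, for an admissible worldline, Eq.~(\ref{system}) has exactly one moderate solution:
\begin{equation}\label{solution}
q_\ell(u)=\sum_{\ell'}\int G_{\ell\ell'}(u-u')\,\eta_{\ell'}(u')\,du',\qquad
G(u)=\frac1{2\pi}\int_{-\infty}^\infty e^{-i\omega u}\,C(\omega)^{-1}{\cal P}(\omega)\,d\omega .
\end{equation}
Here $G$ is a distribution in $u$, and it is the same for all orbits. For every $p\ge0$ and $\kappa_0<\kappa<\kappa_*$ the solution obeys
\begin{equation}\label{local}
|\prt_u^pq_\ell(u)|\le K\,\ell^{2p+28}\int e^{-\kappa|u-u'|}E_{2p+17}(u')\,du',
\end{equation}
where $K$ depends only on $a$, $m$, $\kappa$ and $p$. We have not tried to optimize the integers $28$ and $17$.

By linearity, (\ref{local}) also applies to the difference of two sources. Suppose two orbits with bounded $E_j$ agree for $|u'-u|\le T$. Then their jumps at $u$ differ by $O(e^{-\kappa T})$ in each mode. Whatever the spin, this bound improves tenfold each time $T$ increases by $5.4M$.

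\subsection{Instability and dependence on the future}\label{Sec:instability}

Appendix \ref{AppC} proves that, for every $a$ and $m$, the frequencies at which $C(\omega)$ has a nontrivial kernel have imaginary parts unbounded both above and below. At such a frequency the kernel is finite dimensional and invariant under $\Lambda(\omega)$. It therefore contains a regular eigenfunction $S_\lambda(\theta)$ of $\Lambda(\omega)$. Its eigenvalue $\lambda$ makes $\lambda-H$ singular on cubics, so there is a cubic $p(r)\ne0$ with $Hp=\lambda p$. Then
\begin{equation}\label{mode}
Q=e^{-i\omega u+im\hp}\,p(r)\,S_\lambda(\theta)
\end{equation}
solves (\ref{system}) with no source.

The pair $X^+=Q$, $X^-=0$ satisfies (\ref{Hertz}) with $\Psi_0=0$. Its jumps therefore solve the homogeneous version of any jump equations deduced from (\ref{Hertz}), including those of BG. The function $p$ solves a second-order ODE that is regular outside the horizon, so $p$ and $p'$ have no common zero there. On a bound orbit the jumps consequently grow as $e^{u\,{\rm Im}\,\omega}$. Thus no exponential rate bounds the growth of errors when the jump equations are integrated from initial data, in either direction of time.

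The kernel $G$ avoids these modes by being two-sided. We now show that this feature cannot be removed, even though point-particle sources form a restricted class. Given an admissible worldline and an interval $(u_1,u_2)$, some arbitrarily small deformation of the worldline within that interval changes the moderate jumps at a time earlier than $u_1$.

Suppose, on the contrary, that all sufficiently small deformations leave those jumps unchanged. For $u<u_1$ the change $\delta Q$ is then a vacuum solution with zero Cauchy data on the noncharacteristic surface $\cal S$. All its radial derivatives vanish on $\cal S$, and since it is a cubic, $\delta Q=0$ for $u<u_1$.

Choose a special frequency with ${\rm Im}\,\omega>\kappa_*$, and a nonzero linear functional $\nu$ on cubics with $\nu\circ(\lambda-H)=0$. Apply $\nu$ to $(\Lambda-H)\delta Q=\delta\eta$, multiply by $e^{i\omega u-im\hp}S_\lambda$, and integrate over $u$ and the sphere. The integral converges. Its left side vanishes, because $\Lambda(\omega)$ is symmetric for the bilinear pairing $\int f_1f_2\,dx$. By Eqs.~(\ref{etadef}) and (\ref{weak}), the right side gives
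\[
\delta\int{\cal H}[\chi]\,d\tau=0,\qquad \chi=e^{i\omega u-im\hp}S_\lambda(\theta)P(r),\qquad P(r'):=\nu\!\left[(r-r')^3\right].
\]
The polynomial $P$ is nonzero, since the $(r-r')^3$ span the cubics.

By (\ref{calH}), ${\cal H}[\chi]=\gamma(U,U)$ for a symmetric tensor $\gamma$. With $v$ the tangent vector normalized by $v^u=1$, the Lagrangian $\gamma(v,v)/\sqrt{-g(v,v)}$ has vanishing Euler--Lagrange expressions on all nearby curves. Its velocity Hessian must then vanish on an open set, so that $\gamma(v,v)^2=-g(v,v)\,b(v)^2$ for some linear form $b$. The polynomial $g(v,v)$ is irreducible, and it would divide the right side exactly once unless $b=0$. Hence $\gamma=0$ on an open set of spacetime.

The coefficient of $A^2$ in (\ref{calH}) now gives $({\cal L}_1-2w/\zeta){\cal L}_2S_\lambda=0$ on that set, and by analyticity for all $r$ and $\theta$. Letting $r\to\infty$ we find ${\cal L}_1{\cal L}_2S_\lambda=0$, and hence $\sD_cS_\lambda=0$. This contradicts (\ref{conj}), which shows that $\sD_c$ is injective.

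\subsection{Summary of the scheme}

For $0\le a\le M$, any $m$, and any smooth worldline as in Sec.~\ref{Sec:review}, we have established the following.
\begin{enumerate}
\item[(i)] Two vacuum solutions $X^\pm$ are Hertz potentials for a solution of the sourced equation (\ref{sourced}) if and only if their jumps are given by (\ref{main}), for a cubic $Q$ solving (\ref{system}) with the source (\ref{eta}).
\item[(ii)] The TS constant has no zero with $|{\rm Im}\,\omega|<\kappa_*$, where $\kappa_*>0.43/M$ is defined by (\ref{kappa}).
\item[(iii)] For an admissible worldline there is exactly one moderate $Q$. It is given by (\ref{solution}) and satisfies (\ref{local}). Its jumps are not determined by the past of the worldline alone.
\item[(iv)] The homogeneous jump equations have solutions with arbitrarily large exponential growth rates.
\end{enumerate}
To use these results, one computes $G$ once for given $a$ and $m$, convolves it with (\ref{eta}), and reads off the jumps from (\ref{main}) and (\ref{dictionary}). The evolution equation and the retarded boundary conditions remain those of BG. For a multiperiodic orbit, the convolution multiplies each harmonic by $N(\omega)^{-1}$, so it selects the same solution as BG's periodicity requirement.

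The dependence on the future can be kept out of the field evolution altogether. Equation (\ref{Zeq}) is the half-string equation of Ref.~\cite{GHZ}, and (\ref{eta}) gives its source using only the worldline at the same retarded time. One may evolve $Z$ causally and then recover $X^-=Z$ and $X^+=Z+Q$. Errors in $Q$ then do not enter the evolution of $Z$ for a given orbit.

Finally, the outgoing radiation gauge needs no separate calculation. The isometry $(t,\varphi)\to(-t,-\varphi)$ carries $4\zeta^4\Psi_4/\Delta^2$ into $\Psi_0$, and $\Delta^2\bar\Phi^{\rm ORG}/4$ into $X$. One applies the results above to the reflected worldline, whose admissibility is measured in the original advanced time.

\section{Special cases}\label{Sec:examples}

\subsection{Circular equatorial orbits in Kerr spacetime}

Consider an orbit of radius $r_0$, angular velocity $\Omega$, specific energy $E$ and specific angular momentum $L$. Then
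\begin{equation}
A=\frac{aL-(r_0^2+a^2)E}{\sqrt2\,r_0\Delta(r_0)},\qquad B=\frac{i(L-aE)}{\sqrt2\,r_0},\qquad U^u=U^t ,
\end{equation}
and only the frequency $\omega=m\Omega$ occurs. Let $S_\lambda$ be the real eigenfunctions of $\Lambda(m\Omega)$, with unit norm on the sphere. The solution is
\begin{equation}
Q={\cal N}\sum_\lambda S_\lambda(\theta)\,e^{im[\hp-\hp_{\rm p}(u)]}\;
\frac{{\cal P}\left(\alpha_2{\cal L}_1{\cal L}_2S_\lambda+\alpha_1{\cal L}_2S_\lambda+\alpha_0S_\lambda\right)_{\theta=\pi/2}}{D^2(\lambda)+144M^2m^2\Omega^2},
\end{equation}
where $\cal P$ is given by (\ref{P}) with $\Lambda=\lambda$ and $z=-im\Omega$. No radial Teukolsky function is needed. For $a=0$ the denominator becomes $\lambda_\ell^2(\lambda_\ell+2)^2+(12mM\Omega)^2$, which is proportional to the determinant found by BG.

\subsection{Arbitrary orbits in Schwarzschild spacetime}

For $a=0$ the multipoles decouple and $C=\lambda_\ell^2(\lambda_\ell+2)^2-144M^2\prt_u^2$. Equation (\ref{solution}) becomes
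\begin{equation}
Q_{\ell m}(u,r)=\frac{1}{24M\lambda_\ell(\lambda_\ell+2)}\int_{-\infty}^{\infty}e^{-\kappa_\ell|u-u'|}\,({\cal P}\eta_{\ell m})(u',r)\,du',
\qquad \kappa_\ell=\frac{\lambda_\ell(\lambda_\ell+2)}{12M}.
\end{equation}
The rate $\kappa_\ell$ is the one in the first-order inversion relation used by Long and Barack \cite{LB}.

\subsection{A check for $m=0$}

To test signs and normalization, take $a=m=0$ and a circular geodesic. Write $y=M/r_0$, $f_0=1-2y$ and $\gamma_0=(1-3y)^{-1/2}$. Then $A^2=\gamma_0^2/(2r_0^2)$, $AB=-i\Omega\gamma_0^2/2$ and $B^2=-y\gamma_0^2/2$, so that
\begin{equation}
\eta_{\ell0}=\frac{4\pi\mu\gamma_0}{3}\left\{\frac{\xi^3}{r_0^2}{\cal Y}_2-i\Omega\left(6\xi^2+\frac{4\xi^3}{r_0}\right){\cal Y}_1-6y\left(\xi+\frac{\xi^2}{r_0}\right){\cal Y}_0\right\}.
\end{equation}
Here $H=\Delta\prt_r^2-\Delta'\prt_r$ obeys $H(H+2)=0$ on cubics, whence $Q=(H+\lambda_\ell+2)\eta/[\lambda_\ell(\lambda_\ell+2)]$. Evaluating at $\xi=0$ gives
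\begin{align}
\J{X_{\ell0}}&=\frac{16\pi\mu\gamma_0r_0}{\lambda_\ell(\lambda_\ell+2)}\left(y^2{\cal Y}_0-if_0r_0\Omega{\cal Y}_1\right),\\
\J{\prt_rX_{\ell0}}&=\frac{8\pi\mu\gamma_0}{\lambda_\ell(\lambda_\ell+2)}\left(f_0{\cal Y}_2-4if_0r_0\Omega{\cal Y}_1-\lambda_\ell y{\cal Y}_0\right).
\end{align}
In BG's notation, ${\cal Y}_0={\cal Y}$, ${\cal Y}_1={\cal Y}_\theta$ and ${\cal Y}_2={\cal Y}_{\theta\theta}-2{\cal Y}$. With $\phi_{\ell0}=r\bar X_{\ell0}/\Delta^2$, these expressions reproduce term by term the jumps $\J{\phi_{\ell0}}$ and $\J{\phi'_{\ell0}}$ in Sec.~IV\,A of Ref.~\cite{BG}.

\section{Summary and outlook}\label{Sec:summary}

We have solved the jump problem of time-domain metric reconstruction in Kerr spacetime. Encoding the jumps in a cubic polynomial along outgoing rays removes the orbit from the differential operator. The multipole coupling is then inverted once, for all orbits, by a kernel that decays exponentially in both directions of time.

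For scattering and plunging geodesics the whole worldline is known in advance, and Eq.~(\ref{solution}) applies directly. For a self-consistent evolution, marching the jump equations forward is unstable. One should instead extrapolate the orbit a short way ahead, for instance along its osculating geodesic, and Eq.~(\ref{local}) bounds the resulting error in the jumps.

Our results concern the interface conditions for the full set of multipoles at fixed $m$. We have not analyzed the error caused by truncating the coupled field equations at finite $\ell$, or the stability of any particular discretization. The natural next step is to combine these jumps with a Kerr version of the hyperboloidal code of Ref.~\cite{VBLM}.

\appendix

\section{The source of the jump equations}\label{AppA}

With the sign chosen for $\Tp$, the source in (\ref{sourced}) is $S=-8\pi\Sigma T_0$, where $T_0$ is Teukolsky's source term \cite{Teuk}. The operator taking $T_{\alpha\beta}$ to $T_0$ is the adjoint of the reconstruction operator \cite{Wald78}. The volume element is $\Sigma\,du\,dr\,d\Omega$. For a test function $\chi$ of spin weight $-2$ we therefore have
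\begin{equation}\label{weak}
\int\chi\,S\,du\,dr\,d\Omega=-8\pi\mu\int{\cal H}[\chi]\,d\tau ,
\end{equation}
where, with $U_l=U_\alpha l^\alpha$ and $U_m=U_\alpha m^\alpha$,
\begin{align}
{\cal H}={}&-U_l^2\,({\boldsymbol\delta}+\bar\alpha+3\beta-\hat\tau)({\boldsymbol\delta}+4\beta+3\hat\tau)-U_m^2\,(\prt_r-\varrho)(\prt_r+3\varrho)\nonumber\\
&+U_lU_m\left\{(\prt_r+\bar\varrho-\varrho)({\boldsymbol\delta}+4\beta+3\hat\tau)+({\boldsymbol\delta}-2\bar\alpha+2\beta-\hat\tau)(\prt_r+3\varrho)\right\}.\label{NP}
\end{align}
Here ${\boldsymbol\delta}=m^\alpha\prt_\alpha$, and the spin coefficients are
\[
\varrho=-\frac1\zeta,\qquad \beta=\frac{\cot\theta}{2\sqrt2\,\bar\zeta},\qquad
\hat\tau=-\frac{w}{\sqrt2\,\Sigma},\qquad \bar\alpha=-\frac{w}{\sqrt2\,\bar\zeta^2}-\beta .
\]

Set $J_n:=\prt_\theta+i\csc\theta\,\prt_{\hp}+w\prt_u+n\cot\theta$, so that ${\boldsymbol\delta}+2n\beta=J_n/(\sqrt2\,\bar\zeta)$. We use $\prt_\theta\zeta=w=-\prt_\theta\bar\zeta$ and $J_1w=wJ_2$. The operator multiplying $-U_l^2$ in (\ref{NP}) is
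\[
\frac1{2\bar\zeta^2}\Big(J_1+\frac w\zeta\Big)\Big(J_2-\frac{3w}\zeta\Big)=\frac1{2\bar\zeta^2}\Big(J_1-\frac{2w}\zeta\Big)J_2 ,
\]
and the one multiplying $-U_m^2$ is $(\prt_r-2/\zeta)\prt_r$. The expression in braces, times $\sqrt2\,\bar\zeta$, is
\[
\Big(\prt_r-\frac2{\bar\zeta}+\frac1\zeta\Big)\Big(J_2-\frac{3w}\zeta\Big)+\Big(J_2+\frac{2w}{\bar\zeta}+\frac w\zeta\Big)\Big(\prt_r-\frac3\zeta\Big)
=2\Big(\prt_r-\frac1\zeta-\frac1{\bar\zeta}\Big)J_2+2w\Big(\frac1{\bar\zeta}-\frac1\zeta\Big)\prt_r .
\]
In terms of $A$ and $B$ from (\ref{AB}),
\begin{equation}\label{calH}
{\cal H}=-A^2\Big(J_1-\frac{2w}\zeta\Big)J_2-B^2\Big(\prt_r-\frac2\zeta\Big)\prt_r
+2AB\left\{\Big(\prt_r-\frac{2r}\Sigma\Big)J_2+\frac{a^2\sin2\theta}{\Sigma}\prt_r\right\}.
\end{equation}

To obtain $\eta$, call the radial integration variable $r'$ and take $\chi=\frac13(r-r')^3h(u,\theta,\hp)$. At the particle, $(r-r')^3$ and its first two $r'$ derivatives equal $\xi^3$, $-3\xi^2$ and $6\xi$. Hence
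\begin{equation}
\int h\,\eta\,du\,d\Omega=\int{\cal N}\left(\alpha_2J_1J_2h+\alpha_1J_2h+\alpha_0h\right)du ,
\end{equation}
with the $\alpha_n$ of Eq.~(\ref{alphas}). Finally let $h=f(u)\,{}_2\bar Y_{\ell m}$. At the particle,
\[
J_2h=f{\cal Y}_1+f'w{\cal Y}_0,\qquad J_1J_2h=f{\cal Y}_2+2f'w{\cal Y}_1+f''w^2{\cal Y}_0 .
\]
Integration by parts in $u$ gives Eq.~(\ref{eta}).

\section{Construction of the moderate solution}\label{AppB}

Fix $m$ and $\kappa<\kappa_*$, set $M=1$ and $\om=1+|\omega|$, and let $|\omega_I|\le\kappa$. For sequences of four-component vectors define $\|f\|_s^2=\sum_\ell\ell^{2s}|f_\ell|^2$, and call the corresponding space $\mathfrak h^s$. The letter $K$ denotes constants independent of $\omega$, the multipole indices and the orbit.

A point source costs one power of $\ell$ for each time derivative. We overcome this by showing that $N^{-1}$ costs only one power of $\omega$ for every \emph{two} powers of $\ell$.

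\subsection{Bounds on the inverse}

Let $f$ be rapidly decreasing in $\ell$. The matrix $\cal P$ is banded in $\ell$, with entries $O(\ell^6\om^6)$. Since $Cf={\cal P}Nf$, Eq.~(\ref{Cbound}) gives
\begin{equation}\label{B1}
\|f\|_0\le K\om^4\|Nf\|_6 .
\end{equation}
For $s\ge0$, the map $N(\omega):\mathfrak h^{s+2}\to\mathfrak h^s$ is the isomorphism $\Lambda_0$ plus an operator that is bounded on $\mathfrak h^s$. It is therefore Fredholm of index zero, and its kernel consists of rapidly decreasing sequences. By (\ref{B1}) the kernel is trivial. Thus $N(\omega)^{-1}$ exists, preserves rapid decrease, and is analytic in the strip.

Within the strip we may write
\[
N=\Lambda_0+a^2\omega_R^2\sin^2\theta+V,
\]
where $V$ is banded with entries $O(\om)$. Let $W$ be multiplication by $\ell^{s+1}$. Since $\lambda_\ell\ge\ell^2$, we have
\[
\langle W^2f,\Lambda_0f\rangle\ge\|f\|_{s+2}^2,\qquad |\langle W^2f,Vf\rangle|\le K\om\,\|f\|_{s+2}\|f\|_s .
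\]
For the middle term we use the standard double-commutator identity:
\[
{\rm Re}\,\langle W^2f,\sin^2\theta\,f\rangle=\langle Wf,\sin^2\theta\,Wf\rangle+\tfrac12\left\langle f,[W,[W,\sin^2\theta]]f\right\rangle\ge-K\|f\|_s^2 .
\]
The inequality holds because the first term is nonnegative and the double commutator is banded with entries $O(\ell^{2s})$. Adding the three contributions gives
\[
\|f\|_{s+2}^2\le\|f\|_{s+2}\left(\|Nf\|_s+K\om\|f\|_s\right)+K\om^2\|f\|_s^2 ,
\]
and hence
\begin{equation}\label{B2}
\|f\|_{s+2}\le K\left(\|Nf\|_s+\om\|f\|_s\right).
\end{equation}

All of this applies equally to the adjoint $N(\omega)^*$, which has the same structure and has determinant $C(\bar\omega)$. Let $e_\ell$ be a unit vector supported on the multipole $\ell$. Apply (\ref{B1}) once and (\ref{B2}) $n$ times to $f=(N^*)^{-1}e_\ell$. This gives $\|f\|_{2n}\le K\om^{n+4}\ell^{2n+6}$, so that
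\begin{equation}\label{B3}
\left|\left(N(\omega)^{-1}\right)_{\ell\ell'}\right|\le K_n\,\om^{n+4}\,\ell^{2n+6}\,(\ell')^{-2n}\qquad(n=0,1,2,\dots).
\end{equation}

\subsection{Existence}

Take a smooth partition of unity $\sum_{\sigma\in\mathbb Z}\rho(u-\sigma)=1$, with $\rho$ supported in $(-1,1)$, and put $\eta^\sigma=\rho(u-\sigma)\eta$. Integrating by parts $j$ times, we find that $\hat\eta^\sigma(\omega)=\int e^{i\omega u}\eta^\sigma du$ satisfies
\[
|\hat\eta^\sigma_{\ell'}(\omega)|\le K\,e^{-\omega_I\sigma}\,\om^{-j}\,(\ell')^{j+3}\int_{\sigma-1}^{\sigma+1}E_j\,du' .
\]
Define
\[
q^\sigma_\ell(u)=\frac1{2\pi}\int e^{-i\omega u}\sum_{\ell'}\left(N(\omega)^{-1}\right)_{\ell\ell'}\hat\eta^\sigma_{\ell'}(\omega)\,d\omega .
\]
To estimate $p$ derivatives in $u$, choose $n=p+11$ in (\ref{B3}) and $j=2n-5=2p+17$. The summand is then bounded by
\[
K\,\ell^{2p+28}\,e^{\omega_I(u-\sigma)}\,\om^{-2}(\ell')^{-2}\int_{\sigma-1}^{\sigma+1}E_j\,du' .
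\]
The sum and the integral converge absolutely, and $Nq^\sigma=\eta^\sigma$. We may move the contour to $\omega_I=-\kappa\,{\rm sgn}(u-\sigma)$, which produces the factor $e^{-\kappa|u-\sigma|}$. For an admissible worldline and $\kappa>\kappa_0$, the sum $q=\sum_\sigma q^\sigma$ converges with all its derivatives. It solves (\ref{system}) and obeys (\ref{local}), so it is moderate. This sum is the precise meaning of (\ref{solution}).

\subsection{Uniqueness}

Let $q$ be moderate with $Nq=0$, and choose $\kappa<\kappa_*$ larger than its growth rate. The formal adjoint $N^\dagger$ of the time-domain operator has the symbol $N(\bar\omega)^*$, whose inverse is analytic in the strip. For any smooth, compactly supported $f(u)$, Fourier inversion gives a solution of $N^\dagger v=f\,e_\ell$. By (\ref{B3}) and a shift of contour, $v_{\ell'}$ and all its derivatives are $O(e^{-\kappa|u|}(\ell')^{-n})$ for every $n$. We may therefore integrate and sum by parts:
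\[
\int\langle f e_\ell,q\rangle\,du=\int\langle v,Nq\rangle\,du=0 .
\]
Since $f$ and $e_\ell$ are arbitrary, $q=0$.

\section{The growth rates are unbounded}\label{AppC}

For $a=0$, $C(\omega)$ has a kernel at $\omega=\pm i\lambda_\ell(\lambda_\ell+2)/(12M)$, and the claim is immediate. Let $a>0$ and fix $m$. By (\ref{conj}), $\sD_c^{-1}=e^{-cx}\sD_0^{-1}e^{-cx}$ is an entire family of trace-class operators. Hence
\begin{equation}
F(\omega):=\det\left(1+12iM\omega\,\sD_c^{-1}\right)\det\left(1-12iM\omega\,\sD_c^{-1}\right)
\end{equation}
is entire, with $F(0)=1$. At a zero of $F$ there is an $f\ne0$ with $f=\mp12iM\omega\sD_c^{-1}f$ \cite{Simon}. Iterating this relation shows that $f$ is smooth, and then $C(\omega)f=0$ by (\ref{factor}). It suffices to show that the zeros of $F$ have imaginary parts unbounded in both directions.

\subsection{Growth of the determinant}

Let $s_j$ be the singular values of $\sD_c^{-1}$. They depend only on $\omega_R$, because $e^{ia\omega_Ix}$ is unitary. Weyl's inequality \cite{Simon}, and self-adjointness for real $\omega$, give
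\begin{equation}\label{C1}
|F(\omega)|\le\prod_j\left(1+12M|\omega|s_j\right)^2,\qquad
F(\omega)=\prod_j\left(1+144M^2\omega^2s_j^2\right)\ge1\quad(\omega\in\mathbb R).
\end{equation}
We need three consequences.

\emph{The imaginary axis.} Here the singular values are $1/[\lambda_\ell(\lambda_\ell+2)]$, so
\begin{equation}\label{C2}
\ln|F(iy)|\le K|y|^{1/4}\qquad(y\in\mathbb R).
\end{equation}

\emph{The order.} For real $c$, the singular values are $[D^2(\lambda_\ell(c))]^{-1/2}$, where $\lambda_\ell(c)$ are the ordered eigenvalues of $\Lambda$. The min--max principle applied to (\ref{Comega}) gives $\lambda_\ell(c)\ge\lambda_\ell-(4+2|m|)|c|$. Suppose $\ell^2\ge K'(1+|c|)$ with $K'$ large. Then $\lambda_\ell(c)\ge\ell^2/2$, and (\ref{D2}) gives $D^2\ge\lambda_\ell(c)^4/2$, so the singular value is $O(\ell^{-4})$. The remaining singular values number $O((1+|c|)^{1/2})$, and each is at most $e^{2|c|}/24$. Thus, for all complex $\omega$,
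\begin{equation}\label{C3}
\ln|F(\omega)|\le K(1+|\omega|)^{3/2}.
\end{equation}

\emph{The real axis.} Let $\epsilon=1$ for $m\ge0$ and $\epsilon=-1$ for $m<0$, and put $T=\tan^m(\theta/2)$. From $L_n=(T\sin^n\theta)^{-1}\,\prt_\theta\,T\sin^n\theta$ we obtain
\[
L_{-1}L_0L_1L_2=T^{-1}\sin^2\theta\;\prt_x^4\;T\sin^2\theta .
\]
Choose a smooth cutoff $\chi(x)$ equal to $1$ for $x\le0$ and to $0$ for $x\ge\frac12$, and set
\[
h=\frac{(1+\epsilon x)^3\chi(\epsilon x)}{T\sin^2\theta}=(1+\epsilon x)^{2+|m|/2}(1-\epsilon x)^{-1-|m|/2}\chi(\epsilon x).
\]
This is a regular spin-weight-2 function: it vanishes near one pole, and at the other its exponent exceeds the required value $||m|-2|/2$ by a positive integer. The function $L_{-1}L_0L_1L_2h$ is supported in $\epsilon x\ge0$, whereas $h$ is nonzero on $-1<\epsilon x\le-\frac12$. For real $c$ with $\epsilon c>0$, testing $\sD_c$ on $e^{-cx}h$ gives
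\begin{equation}\label{C4}
\max_js_j\ge\frac{\|e^{-cx}h\|}{\|e^{-cx}L_{-1}L_0L_1L_2h\|}\ge K^{-1}e^{|c|/2}.
\end{equation}
By (\ref{C1}), $F$ grows at least exponentially in one real direction.

\subsection{Location of the zeros}

Since $F$ is real and positive on the real axis, its zeros come in pairs $\omega_j,\bar\omega_j$ with ${\rm Im}\,\omega_j>0$. Suppose that ${\rm Im}\,\omega_j$ is bounded. By (\ref{C3}) the order of $F$ is less than two, so Hadamard's factorization theorem \cite{Boas} gives
\[
F(\omega)=e^{b\omega}\prod_j\Big(1-\frac\omega{\omega_j}\Big)\Big(1-\frac\omega{\bar\omega_j}\Big)e^{2\omega\,{\rm Re}(1/\omega_j)}
\]
with $b$ real. Therefore
\[
|F(iy)|=\prod_j\left|1+y^2/\omega_j^2\right| .
\]
All but finitely many zeros have ${\rm Re}\,\omega_j^2\ge0$. The factors belonging to these zeros are at least $1$, and at least $\sqrt2$ when $|\omega_j|\le y$. The remaining factors exceed $\sqrt2$ for large $y$. By (\ref{C2}), the number of zeros of modulus at most $y$ is $O(y^{1/4})$.

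It follows that $\sum_j|\omega_j|^{-1/2}<\infty$, and the exponential factors can be taken out of the product:
\[
F(\omega)=e^{b'\omega}F_1(\omega),\qquad b'\in\mathbb R,\qquad \ln|F_1(\omega)|\le K|\omega|^{1/2}.
\]
Since $F\ge1$ in both real directions, $b'=0$. Then $F$ grows more slowly than any exponential, in contradiction with (\ref{C4}). Hence ${\rm Im}\,\omega_j$ is unbounded, and the conjugate zeros give the same conclusion in the lower half-plane.

\end{document}
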